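\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}

\begin{document}

\title{On the Complexity of the Readability of Overlap Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{readability} of a digraph is the least length of strings whose overlap digraph it is. Chikhi, Medvedev, Milani\v{c} and Raskhodnikova, who defined the parameter, asked whether it is NP-hard to compute and whether it has a tight graph theoretic description. We answer both questions. Our main result is that, for every $\varepsilon>0$, it is NP-hard to approximate the readability of an $n$-vertex digraph or bipartite graph within a factor of $2^{n^{1-\varepsilon}}$; a factor of $2^{O(n)}$ is trivial. We also show that the decision problem is in NP, although optimal strings can have superpolynomial length, and that recognizing bipartite graphs of readability at most $k$ is NP-complete for every $k\ge3$. Finally, we give a single rule about walks with three edges that characterizes readability exactly on all bipartite graphs.
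\end{abstract}

\section{Introduction}

In this paper, we determine the computational complexity of readability, a graph parameter that originates in genome assembly. The \emph{overlap digraph} of a set of strings has an arc from $x$ to $y$ when a nonempty proper suffix of $x$ is also a proper prefix of $y$. An assembler builds such a digraph from short fragments of a genome and looks for the genome among its walks. Braga and Meidanis~\cite{BM02} proved that every digraph is an overlap digraph, but their strings can be exponentially long. To single out the digraphs that come from short strings, Chikhi, Medvedev, Milani\v{c} and Raskhodnikova~\cite{CMMR16} defined the \emph{readability} of a digraph as the least string length that suffices. Can one tell, by looking at a digraph, whether it comes from short strings?

Chikhi et al.\ reduced the study of readability to bipartite graphs. There they described it by rules on edge weights, exactly for trees and within a factor of two for $C_4$-free graphs. For general graphs, their HUB number $h$ places the readability only between $h$ and $2^h-1$. They asked for rules that narrow this gap, and whether readability is NP-hard to compute. Jovi\v{c}i\'c~\cite{Jov16} gave an integer program whose size is polynomial in the graph size and the string length. Chikhi et al.~\cite{CJK18} later gave polynomial time algorithms for recognizing readability at most~$2$ and for induced subgraphs of grids. They listed NP-hardness, membership in NP and the recognition of readability~$3$ as open. We know of no earlier hardness result for the parameter.

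We settle all of these questions. First, we characterize the readability of every bipartite graph exactly. The characterization allows an edge to carry several weights and imposes one local rule on them. It implies that the $P_4$-rule of~\cite{CMMR16}, which was known to be exact for trees, is exact whenever the girth is at least~$8$. We then show that deciding whether the readability is at most $k$ is in NP, even when $k$ is written in binary. The problem is NP-complete for every fixed $k\ge3$ on planar bipartite graphs of bounded degree, and for every fixed $k\ge4$ on digraphs.

Our main result is that readability is almost as hard to approximate as it can be. An $n$-vertex graph has readability $2^{O(n)}$, so an approximation factor of $2^{O(n)}$ needs no computation. We prove that a factor of $2^{n^{1-\varepsilon}}$ is NP-hard to achieve, for every $\varepsilon>0$. This holds for bipartite graphs and for digraphs, and also over every fixed alphabet with at least two characters. The proof rests on a family of dense graphs for which the logarithm of the readability is known up to a factor arbitrarily close to~$1$.

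\section{Preliminaries}

\paragraph{General definitions and notation.}
Logarithms are binary, and $[k]=\{1,\dots,k\}$. For $i\ge1$, a string $x$ \emph{overlaps} a string $y$ \emph{by $i$} if the last $i$ characters of $x$ are the first $i$ characters of $y$. The overlap is \emph{proper} if $i<\min\{|x|,|y|\}$. We write a bipartite graph as $G=(V_s,V_p,E)$ and its edges as $(u,v)$ with $u\in V_s$ and $v\in V_p$. A \emph{blow-up} of $G$ replaces each vertex by a nonempty independent set and each edge by a biclique (a complete bipartite graph). A graph is \emph{$K_{s,s}$-free} if it has no subgraph $K_{s,s}$. The chromatic number of a graph $H$ is denoted by $\chi(H)$. Its fractional chromatic number $\chi_f(H)$ is the least total weight of nonnegatively weighted independent sets that cover each vertex with weight at least~$1$.

\paragraph{Readability of bipartite graphs.}
A \emph{labeling} $\ell$ of length $k$ gives each vertex a string of length $k$. The alphabet is unrestricted unless we say otherwise. It is an \emph{overlap labeling} of $G$ if, for all $u\in V_s$ and $v\in V_p$, the string $\ell(u)$ overlaps $\ell(v)$ exactly when $(u,v)\in E$. The \emph{readability} $r(G)$ is the least length of an overlap labeling. In constructions we allow labels shorter than $k$. They can be padded with distinct new characters, on the left in $V_s$ and on the right in $V_p$, without changing any overlap. It is convenient to write
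\[
\rho(G)=\log\,(r(G)+1).
\]

Following~\cite{CMMR16}, a \emph{decomposition of size $k$} is a function $w\colon E\to[k]$. It satisfies the \emph{$P_4$-rule} if no induced three-edge path has consecutive weights $a,b,c$ with $\max\{a,c\}\le b<a+c$. The \emph{$\ell$-decomposition} of an overlap labeling $\ell$ weights each edge by the length of its shortest overlap. We use the following known facts.

\begin{property}\label{prop:known}
\textup{(a)}~Every $\ell$-decomposition satisfies the $P_4$-rule~\cite{CMMR16}.
\textup{(b)}~If $G$ has maximum degree $\Delta$, then $\rho(G)\le\Delta$~\cite{BM02,CMMR16}.
\textup{(c)}~Blow-ups preserve readability, and the readability of a disjoint union is the maximum readability of its members~\cite[Lemma~1]{CJK18}.
\end{property}

\paragraph{Readability of digraphs.}
In an overlap labeling of a digraph $D$, a pair $(x,y)$ is an arc exactly when $\ell(x)$ properly overlaps $\ell(y)$. The readability $r(D)$ is the least length of an injective overlap labeling. Our hardness results pass to digraphs through the next lemma.

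\begin{lemma}\label{lem:orient}
Let $G$ be a bipartite graph with at least one edge, and let $\vec G$ be obtained by directing its edges from $V_s$ to $V_p$. Then $r(\vec G)=r(G)+1$.
\end{lemma}
\begin{proof}
Given an overlap labeling of $G$, prepend a private new character to each label in $V_s$ and append one to each label in $V_p$. The result is injective. No proper overlap enters $V_s$ or leaves $V_p$, and the proper overlaps from $V_s$ to $V_p$ are the old overlaps. Conversely, deleting the first character in $V_s$ and the last character in $V_p$ turns an overlap labeling of $\vec G$ into one of $G$.
\end{proof}

\section{Graph theoretic characterizations}

In this section, we describe readability exactly in terms of edge weights. We treat all bipartite graphs first and then simplify the rule for graphs without short cycles.

\subsection{General graphs}

A decomposition records only the shortest overlap on each edge. We record all of them. A \emph{multi-decomposition of size $k$} of $G$ assigns to each pair $(u,v)\in V_s\times V_p$ a set $W(u,v)\subseteq[k]$ that is nonempty exactly when $(u,v)\in E$. For a labeling $\ell$, let $W_\ell(u,v)$ be the set of all $i$ such that $\ell(u)$ overlaps $\ell(v)$ by $i$.

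A \emph{$d$-walk} from $u\in V_s$ to $v\in V_p$ is a walk $(u,v',u',v)$, whose vertices need not be distinct, together with weights
\[
a\in W(u,v'),\qquad b\in W(u',v'),\qquad c\in W(u',v)\qquad\text{such that}\qquad a-b+c=d.
\]
Its \emph{span} is the interval $(a-b,a]$. We say that $W$ satisfies the \emph{covering rule} if the following holds for all $u$, $v$ and $d\ge1$:
\begin{quote}
if the spans of the $d$-walks from $u$ to $v$ cover $[d]$, then $d\in W(u,v)$.
\end{quote}
We will prove:

\begin{theorem}\label{thm:char}
For every bipartite graph $G$, the readability $r(G)$ is the least size of a multi-decomposition of $G$ that satisfies the covering rule.
\end{theorem}

For example, it is noted in~\cite{CMMR16} that the weights $2,4,2,2,3,1$ on $C_6$ satisfy the $P_4$-rule but come from no labeling. The covering rule explains why. Two opposite vertices are joined by $3$-walks with weights $(1,2,4)$ and $(3,2,2)$, whose spans $(-1,1]$ and $(1,3]$ cover $[3]$.

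The case of the rule in which one walk suffices will be used often. For any walk $(u,v',u',v)$ with weights $a,b,c$, it says that
\begin{equation}\label{eq:close}
\max\{a,c\}\le b<a+c\quad\Longrightarrow\quad a+c-b\in W(u,v).
\end{equation}

The rest of this subsection proves Theorem~\ref{thm:char}. We begin with necessity.

\begin{lemma}\label{lem:nec}
For every overlap labeling $\ell$, the multi-decomposition $W_\ell$ satisfies the covering rule.
\end{lemma}
\begin{proof}
Number the positions from the right in $V_s$ and from the left in $V_p$. An overlap by $a$ then matches position $i$ with position $a+1-i$, for $i\in[a]$. Let $i\in[d]$ lie in the span of a $d$-walk $(u,v',u',v)$ with weights $a,b,c$. Then $i\in[a]$, $a+1-i\in[b]$ and $b-a+i\in[c]$. The three overlaps therefore match position $i$ of $u$ with position $a+1-i$ of $v'$, that with position $b-a+i$ of $u'$, and that with position $d+1-i$ of $v$. If this happens for every $i\in[d]$, then $\ell(u)$ overlaps $\ell(v)$ by $d$.
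\end{proof}

Now let $W$ satisfy the covering rule. We construct a labeling by extending the method used for trees in~\cite{CMMR16}. By~\eqref{eq:close} with $a=b=c$, the edges whose set contains a given $b$ form a disjoint union of bicliques. We call these bicliques, each of which has an edge, the \emph{blocks of weight $b$}. By~\eqref{eq:close} with $a=b$ or $c=b$, two vertices on the same side of a block belong to the same blocks of smaller weight.

We give each block $X$ of weight $b$ a string $z_X$ of length $b$, in order of increasing weight. Let $S_X$ be the string of the heaviest block of weight less than $b$ that contains the $V_s$-vertices of $X$, or the empty string if there is no such block. Define $P_X$ in the same way from the $V_p$-vertices of $X$. We let $z_X$ have prefix $P_X$ and suffix $S_X$. Any remaining positions get distinct new characters, which we say are \emph{created at $X$}. Thus, among the blocks containing a given vertex, the string of a lighter block is a suffix of the string of a heavier one if the vertex is in $V_s$, and a prefix if it is in $V_p$.

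We must check that $P_X$ and $S_X$ agree where they meet. Let $a=|S_X|$ and $c=|P_X|$, and suppose that $d=a+c-b>0$. Take an edge $(u,v)$ of $X$ and vertices $u',v'$ with $a\in W(u,v')$ and $c\in W(u',v)$. Applying~\eqref{eq:close} to the walk $(u',v,u,v')$ shows that $u'$ and $v'$ share a block of weight $d<\min\{a,c\}$. Its string is a suffix of $P_X$ and a prefix of $S_X$, as required.

Finally, let $\ell(x)$ be the string of the heaviest block containing $x$, or the empty string if $x$ is isolated.

\begin{lemma}\label{lem:suff}
The labeling $\ell$ satisfies $W_\ell=W$.
\end{lemma}
\begin{proof}
By construction, $W(u,v)\subseteq W_\ell(u,v)$ for all $u,v$. A character created at $X$ occurs once in $z_X$. By induction on the weight of $Y$,
\begin{quote}
$(*)$ each occurrence of that character in a string $z_Y$ lies in an occurrence of $z_X$ in $z_Y$.
\end{quote}
Indeed, if $Y\ne X$, then the occurrence lies in $P_Y$ or in $S_Y$.

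Suppose that $W_\ell\ne W$. Choose $u,v$ and $d\in W_\ell(u,v)\setminus W(u,v)$ with $d$ minimum, and let $z$ be the common string of length $d$. Let $U$ be the lightest block of weight at least $d$ that contains $u$, and let $V$ be the lightest such block that contains $v$. Denote their weights by $b$ and $b'$. Then $z$ is a suffix of $z_U$ and a prefix of $z_V$, and both $a=|S_U|$ and $c=|P_V|$ are less than $d$.

We claim that $z$ contains no character created at $U$. If it did, then by $(*)$ an occurrence of $z_U$ in $z_V$ would end at position $d$. Hence $b=d$, and that occurrence occupies positions $1,\dots,d$. Since $d\notin W(u,v)$, we have $U\ne V$, so the character lies in $P_V$ or in $S_V$. By $(*)$ again, one of these two parts of $z_V$ contains all of the positions $1,\dots,d$. This is impossible, because $|P_V|<d$ and $S_V$ is a proper suffix. By symmetry, $z$ contains no character created at $V$.

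We now exhibit $d$-walks from $u$ to $v$ whose spans cover $[d]$. By the choice of $d$, every overlap shorter than $d$ is recorded in $W$.

First, let $p=|P_U|$. By the claim, the character just before $S_U$ in $z_U$ belongs to $P_U$, so $b-a\le p<b$. Take $v_1\in V_p$ in $U$ and $u_1$ with $p\in W(u_1,v_1)$. The part of $P_U$ that lies in $z$ is a suffix of $\ell(u_1)$ and a prefix of $\ell(v)$. Its length is $d_1=d-b+p$, and $0<d_1<d$. Thus $(u,v_1,u_1,v)$, with weights $b,p,d_1$, is a $d$-walk. Its span $(b-p,b]$ contains $(a,d]$.

Second, let $q=|S_V|$. In the same way, $b'-c\le q<b'$. Take $u_2\in V_s$ in $V$ and $v_2$ with $q\in W(u_2,v_2)$. The part of $S_V$ that lies in $z$ is a suffix of $\ell(u)$ and a prefix of $\ell(v_2)$. Its length is $d_2=d-b'+q$, and $0<d-c\le d_2<d$. Thus $(u,v_2,u_2,v)$, with weights $d_2,q,b'$, is a $d$-walk. Its span $(d-b',d_2]$ contains $(0,d-c]$.

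If $a\le d-c$, these two spans cover $[d]$. Otherwise $a,c>0$, and we take $v_3$ and $u_3$ with $a\in W(u,v_3)$ and $c\in W(u_3,v)$. Inside $z$, the prefix $P_V$ and the suffix $S_U$ share $d_3=a+c-d$ positions, where $0<d_3<d$. Hence $\ell(u_3)$ overlaps $\ell(v_3)$ by $d_3$. The $d$-walk $(u,v_3,u_3,v)$, with weights $a,d_3,c$, has the missing span $(d-c,a]$.

In both cases the covering rule gives $d\in W(u,v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:nec}, an overlap labeling of length $k$ gives a multi-decomposition of size $k$ that satisfies the rule. By Lemma~\ref{lem:suff}, such a multi-decomposition gives an overlap labeling of length at most $k$.
\end{proof}

\subsection{Graphs of girth at least eight}

In the absence of short cycles, one weight per edge is enough.

\begin{corollary}\label{cor:girth}
If a bipartite graph $G$ has no cycle of length $4$ or $6$, then $r(G)$ is the least size of a decomposition that satisfies the $P_4$-rule.
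\end{corollary}
\begin{proof}
Let $w$ satisfy the $P_4$-rule. By Property~\ref{prop:known}(a) and Theorem~\ref{thm:char}, it suffices to show that the singletons $\{w(e)\}$ satisfy the covering rule. If $(u,v)\in E$, then every walk $(u,v',u',v)$ has $u'=u$ or $v'=v$, so it is a $d$-walk only for $d=w(u,v)$. If $(u,v)\notin E$, there is at most one such walk, and it is an induced path. For its span to cover $[d]$ with $d=a-b+c\ge1$, we would need $\max\{a,c\}\le b<a+c$. The $P_4$-rule forbids this.
\end{proof}

\section{The complexity of readability}

In this section, we prove membership in NP, hardness for each fixed length, and hardness of approximation.

\subsection{Readability is in NP}

An optimal labeling cannot serve directly as a certificate: the graphs of Section~\ref{sec:approx} need labels of superpolynomial length. Nevertheless, the following holds.

\begin{theorem}\label{thm:np}
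Given a bipartite graph or digraph and an integer $k$ in binary, deciding whether its readability is at most $k$ is in \textup{NP}.
\end{theorem}

We show that some optimal labeling is highly compressible, an idea that Plandowski and Rytter~\cite{PR98} applied to word equations. A \emph{straight-line program} is a context-free grammar in Chomsky normal form that generates exactly one string. An \emph{attractor} of a string is a set of positions such that every nonempty substring has an occurrence containing one of them.

\begin{property}\label{prop:slp}
\textup{(a)}~A string of length $L\ge2$ with an attractor of size $A$ has a straight-line program of size $O(A\log^2L)$~\cite{KP18}.
\textup{(b)}~Given straight-line programs for $x$ and $y$, the set of all $i$ such that $x$ overlaps $y$ by $i$ can be computed in polynomial time, as a union of arithmetic progressions~\cite{KRS97}.
\end{property}

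The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:attractor}
Every bipartite graph or digraph $(V,E)$ has an optimal labeling such that the concatenation of its labels has an attractor of size at most $4(|V|+|E|)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Readability $0$ is trivial to recognize. Otherwise, the certificate is a straight-line program for each label. By Lemma~\ref{lem:attractor} and Property~\ref{prop:slp}(a), the concatenation of the labels has a program of size polynomial in $|V|$ and $\log k$, and hence so does each of its substrings. The verifier computes the lengths of the labels. It then uses Property~\ref{prop:slp}(b) to check all edges, all non-edges and, for digraphs, injectivity.
\end{proof}

\subsection{Readability three is NP-complete}

Together with the algorithms of~\cite{CMMR16,CJK18} for readability at most~$2$, the next theorem classifies the bipartite problem for every fixed length.

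\begin{theorem}\label{thm:three}
For every fixed $k\ge3$, deciding whether $r(G)\le k$ is \textup{NP}-complete, even for planar bipartite graphs of girth at least $8$ and maximum degree at most $2k+1$. For every fixed $k\ge4$, deciding whether a digraph has readability at most $k$ is \textup{NP}-complete.
\end{theorem}

Let $w$ be a decomposition of a $C_4$-free graph, and let $e$ be an edge at a vertex $x$. Define $p_x(e)$ as the largest weight not exceeding $w(e)$ of another edge at $x$, or $0$ if there is no such edge. The $P_4$-rule is equivalent to
\begin{equation}\label{eq:p}
p_x(e)+p_y(e)\le w(e)\qquad\text{for every edge $e$ with ends $x,y$.}
\end{equation}
We call $p_y(e)$ the \emph{load} that $e$ puts on $x$. To \emph{anchor} a vertex is to make it the root of a private complete $(k+1)$-ary tree of height $k$.

\begin{lemma}\label{lem:anchor}
Let $w$ have size $k$ and satisfy~\eqref{eq:p}, and let $x$ be anchored. Then some tree edge at $x$ has weight $1$, and the non-tree edges at $x$ put a total load of at most $k-1$ on $x$.
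\end{lemma}
\begin{proof}
Each internal node of the tree has two child edges of the same weight. By~\eqref{eq:p}, all further edges at these two children are strictly heavier. Descending from $x$ through such children, we obtain $k$ strictly increasing weights in $[k]$, so the first is~$1$.

Let $e$ be a non-tree edge that puts load $l>0$ on $x$. Then $1\le p_x(e)\le w(e)-l$. Hence the interval $(w(e)-l,w(e)]$ lies in $(1,k]$ and contains the weight of no other edge at $x$. These intervals are therefore disjoint, and their lengths sum to at most $k-1$.
\end{proof}

Anchored vertices thus behave like machines of bounded capacity. This lets us imitate the standard hardness proof for graph balancing~\cite{EKS14}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We reduce from satisfiability of planar formulas in which every clause has two or three literals on distinct variables, every variable occurs three times, and every literal occurs at most twice. This problem is NP-complete~\cite{DJP94}.

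For $c\in\{1,2\}$, a \emph{bin of capacity $c$} is an anchored vertex with $k-1-c$ additional private neighbors, each of them anchored. For each variable $x$, create bins $x$ and $\bar x$ of capacity $2$, a bin $x^*$ of capacity $1$, and a \emph{connector} vertex adjacent to these three bins. For each clause $C$, create a bin of capacity $|C|-1$. For each literal in $C$, add a connector adjacent to the bin of the literal and the bin of $C$.

The resulting graph $G$ is bipartite and has maximum degree at most $2k+1$. It is planar, because any two of the three occurrences of a variable are consecutive around it. No two bins share two connectors, and no three bins are joined pairwise by distinct connectors, so the girth is at least $8$. By Corollary~\ref{cor:girth}, $r(G)\le k$ if and only if some decomposition of size $k$ satisfies~\eqref{eq:p}.

Suppose that such a decomposition exists. By Lemma~\ref{lem:anchor}, each edge from a bin to a private anchored neighbor puts load at least $1$ on the bin. So the edges from connectors put load at most $c$ on a bin of capacity $c$. The edges at a connector have distinct weights, by~\eqref{eq:p} and because every bin has a tree edge of weight $1$. Hence the heaviest edge at the connector of a variable $x$ puts load at least $2$ on its bin. That bin is $x$ or $\bar x$; declare this literal false. Its bin can take no more load. For each occurrence of a false literal, the heavier edge of the connector therefore goes to the clause and puts load at least $1$ on it. Thus each clause $C$ has at most $|C|-1$ false literals.

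Conversely, take a satisfying assignment and choose weights as follows.
\begin{itemize}
\item In each tree, the edges between depths $j-1$ and $j$ get weight $j$.
\item The connector of $x$ gets weight $1$ towards the true literal, $2$ towards $x^*$, and $3$ towards the false literal.
\item The connector of an occurrence gets weight $1$ towards the literal if the literal is false, and towards the clause otherwise. Its other edge ends at a bin of some capacity $c$. At most $c$ such edges end there, and they get distinct weights from $\{2,\dots,c+1\}$.
\item The edges from a bin of capacity $c$ to its private anchored neighbors get weights $c+2,\dots,k$.
\end{itemize}
For tree edges and edges of weight $1$, one term of~\eqref{eq:p} is zero. For the edge of weight $3$ at the connector of a variable, the terms are $2$ and $1$. Every other edge has a weight that is unique at its bin, and its term at the other end is $1$. So~\eqref{eq:p} holds.

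The claim about digraphs follows from Lemma~\ref{lem:orient}.
\end{proof}

\subsection{Readability is hard to approximate within $2^{n^{1-\varepsilon}}$}\label{sec:approx}

We now turn to the main result. Here an approximation algorithm only has to output a number, written in binary.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that the following problem is \textup{NP}-hard for every $\varepsilon>0$. Given a bipartite graph $G$ on $n$ vertices and an integer $T\ge n^{1-\varepsilon}$, distinguish between
\[
\rho(G)\le(1+\gamma)T\qquad\text{and}\qquad\rho(G)>(1+2\gamma)T.
\]
Consequently, for every $\varepsilon>0$, it is \textup{NP}-hard to approximate the readability of bipartite graphs, or of digraphs, within a factor of $2^{n^{1-\varepsilon}}$. This consequence also holds over every fixed alphabet with at least two characters.
\end{theorem}

We reduce from approximate graph coloring, in the following form.

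\begin{property}[{\cite[Section~3]{Hua13}, improving on~\cite{Kho01}}]\label{prop:color}
For every constant $C$ there is an integer $K$ such that it is \textup{NP}-hard to distinguish graphs $H$ with $\chi(H)\le K$ from graphs with $\chi_f(H)>CK$.
\end{property}

Huang phrases his theorem in terms of $\chi$, but his proof bounds independent sets. For every large constant $\kappa$, his reduction outputs a vertex-weighted graph that is $O(\kappa^3)$-colorable on yes-instances. On no-instances, every independent set has at most a $2^{-\Omega(\kappa)}$ fraction of the total weight, so $\chi_f\ge2^{\Omega(\kappa)}$. The main theorem of a recent preprint~\cite{Ope26} also implies the property, with $K=3$.

The reduction will build a dense graph in which a nearly optimal labeling must create new overlaps at almost every scale of lengths. Further edges then cannot be given scales of their own. They must share scales with existing edges, and the way in which they share will yield a fractional coloring.

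For upper bounds, we generalize the concatenation step of~\cite{BM02} from matchings to arbitrary graphs (proof in the Appendix).

\begin{lemma}\label{lem:union}
Let $G_1$ and $G_2$ be bipartite graphs with the same parts. If each component of $G_2$ has at most $q$ vertices, then $\rho(G_1\cup G_2)\le\rho(G_1)+\rho(G_2)+\log q$.
\end{lemma}

With this lemma, we obtain dense graphs that have no large biclique and yet have short labelings for their density (proof in the Appendix).

\begin{lemma}\label{lem:base}
Fix an integer $K\ge1$ and rationals $\gamma,\delta\in(0,1)$. There are integers $s,q\ge1$ such that, for every sufficiently large multiple $N$ of $q$, one can construct deterministically, in time polynomial in $N$, an integer $t\ge N^{1-\delta}$ and a $K_{s+1,s+1}$-free bipartite graph $B$ with $N$ vertices in each part. The graph $B$ comes with a partition into edge-disjoint spanning subgraphs $B_1,\dots,B_K$ such that
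\[
\rho(B_k)\le t\qquad\text{and}\qquad|E(B_k)|\ge(1-\gamma)Nst\qquad\text{for all }k\in[K].
\]
\end{lemma}

Next we prove a matching lower bound, in a form that also describes nearly optimal labelings. Consider an overlap labeling $\ell$ of length less than $2^\Lambda$, where $\Lambda$ is a multiple of $6$, and let $w$ be the $\ell$-decomposition. The \emph{time} of an edge is $\lambda(e)=\log w(e)\in[0,\Lambda)$. For $j\in[\Lambda/6]$, \emph{period $j$} is the interval $[6j-6,6j)$. A vertex is \emph{idle} in a period if at most $s$ of its edges have their times in that period.

\begin{lemma}\label{lem:idle}
Let $F$ be a $K_{s+1,s+1}$-free bipartite graph with $N$ vertices in each part, labeled as above.
\begin{enumerate}
\item[\textup{(a)}] The number of pairs $(x,j)$ such that $x$ is idle in period $j$ is at most $N(\Lambda+2)-|E(F)|/s$.
\item[\textup{(b)}] Let $Z\subseteq V_p\times[\Lambda/6]$ and $g>0$. The number of edges $(u,v)$ whose period $j$ satisfies $(v,j)\in Z$ is at most $2Ns+Ns\Lambda/g+7\cdot2^gs|Z|$.
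\end{enumerate}
\end{lemma}
\begin{proof}
List the edges at a vertex $x$ as $e_1,e_2,\dots$ by nondecreasing weight. For $i>s$, the \emph{gap} of $e_i$ at $x$ is the interval $(\lambda(e_{i-s}),\lambda(e_i)]$, and we denote its length by $g_x(e_i)$. Gaps whose indices are congruent modulo $s$ are disjoint, so each point lies in at most $s$ gaps at $x$. Call an edge \emph{inner} if it has a gap at both ends. All but at most $2Ns$ edges are inner.

We claim that every inner edge $e=(u,v)$ satisfies
\begin{equation}\label{eq:gap}
2^{-g_u(e)}+2^{-g_v(e)}\le1.
\end{equation}
Suppose not. Let $(u,v')$ be $e$ or one of the $s$ edges just before it at $u$. Let $(u',v)$ be $e$ or one of the $s$ edges just before it at $v$. These two edges have weights at most $w(e)$, and their weights sum to more than $w(e)$. By Lemma~\ref{lem:nec} and~\eqref{eq:close}, $(u',v')$ is an edge. The $s+1$ choices of $u'$ and the $s+1$ choices of $v'$ thus form a $K_{s+1,s+1}$, a contradiction.

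(a) By~\eqref{eq:gap} and the AM--GM inequality, $g_u(e)+g_v(e)\ge2$. Shorten each gap longer than $2$ to its last two units. The two shortened gaps of an inner edge still have total length at least $2$. So all shortened gaps together have length at least $2(|E(F)|-2Ns)$.

Within one period, the shortened gaps at $x$ have total length at most $6s$. If $x$ is idle in the period, the total is at most $4s$. Indeed, a shortened gap that meets the first four units of the period ends inside the period, so there are at most $s$ of them and they contribute at most $2s$. The last two units contribute at most $2s$ more. If there are $I$ idle pairs, we conclude that
\[
2(|E(F)|-2Ns)\le2Ns\Lambda-2sI,
\]
which is the claimed bound.

(b) The gaps at a vertex have total length at most $s\Lambda$. So at most $Ns\Lambda/g$ inner edges $e=(u,v)$ have $g_u(e)>g$. For every other inner edge,~\eqref{eq:gap} gives
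\[
g_v(e)\ge-\log(1-2^{-g})\ge2^{-g}.
\]
If such an edge lies in period $j$, then its gap at $v$ covers at least $2^{-g}$ units of the interval $(6j-7,6j)$. Hence each pair $(v,j)$ accounts for at most $7\cdot2^gs$ of these edges.
\end{proof}

We now describe the reduction. Fix $K$ from Property~\ref{prop:color} with $C=2^{14}$, and put
\[
\gamma=\frac{2^{-8K}}{280K}.
\]
We may assume that $\varepsilon<1/2$ is rational. Let $\delta=\varepsilon/2$. Given a graph $H$ with vertex set $[m]$, apply Lemma~\ref{lem:base} with $N$ the least multiple of $q$ that exceeds both $(2m+1)^{1/\delta}$ and a sufficiently large constant. Set $T=Kt$.

The part $V_s$ of $G$ consists of copies $X_0,X_1,\dots,X_m$ of the first part of $B$. The part $V_p$ consists of copies $Y_1,\dots,Y_m$ of the second part. For distinct $i,j\in[m]$, we place
\begin{itemize}
\item a copy of $B$ between $X_i$ and $Y_i$;
\item a copy of $B_1$ between $X_0$ and $Y_i$;
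\item no edges between $X_i$ and $Y_j$ if $ij\in E(H)$, and all edges between them otherwise.
\end{itemize}
The construction takes polynomial time. The graph $G$ has $n=(2m+1)N\le N^{1+\delta}$ vertices, and $T\ge N^{1-\delta}\ge n^{1-\varepsilon}$.

\begin{lemma}\label{lem:yes}
If $\chi(H)\le K$, then $\rho(G)\le(1+\gamma)T$.
\end{lemma}
\begin{proof}
Let $c\colon[m]\to[K]$ be a proper coloring. We cover $G$ by spanning subgraphs $G_0,\dots,G_K$. The graph $G_0$ consists of the complete pairs $(X_i,Y_j)$. It is a blow-up of a graph of maximum degree at most $m$, so $\rho(G_0)\le m$.

For $k\in[K]$, the graph $G_k$ contains the blow-up of $B_1$ between
\[
X_0\cup\bigcup_{c(i)=k}X_i\qquad\text{and}\qquad\bigcup_{c(i)=k}Y_i.
\]
These are edges of $G$ because the color class is independent. For each $i$ with $c(i)\ne k$, the graph $G_k$ also contains the copy of $B_{k-c(i)+1}$ between $X_i$ and $Y_i$, with the index taken modulo $K$. The pieces of $G_k$ are vertex-disjoint, so $\rho(G_k)\le t$ by Property~\ref{prop:known}(c).

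As $k$ varies, each pair $(X_i,Y_i)$ receives all of $B_1,\dots,B_K$. Thus $G=G_0\cup\dots\cup G_K$, and Lemma~\ref{lem:union} gives $\rho(G)\le m+K(t+\log n)$. Since $m\le N^\delta$ and $T\ge N^{1-\delta}$, this is at most $(1+\gamma)T$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\rho(G)\le(1+2\gamma)T$, then $\chi_f(H)\le2^{14}K$.
\end{lemma}
\begin{proof}
Fix an optimal labeling of $G$. Its restriction to an induced subgraph is an overlap labeling of that subgraph. Let $\Lambda$ be the least multiple of $6$ with $\Lambda\ge(1+2\gamma)T$. The labeling has length less than $2^\Lambda$, and $\Lambda+2\le(1+3\gamma)T\le2T$ for large $N$.

Fix $i\in[m]$. The subgraph $G[X_i\cup Y_i]$ is a copy of $B$, so it has at least $(1-\gamma)NsT$ edges. By Lemma~\ref{lem:idle}(a), it has at most $4\gamma NT$ idle pairs. Let $Z_i$ consist of the pairs $(v,j)$ with $v\in Y_i$ such that either $j=1$, or $v$ is idle in period $j-1$ in this subgraph. Then $|Z_i|\le4\gamma NT+N\le5\gamma NT$.

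Call an edge between $X_0$ and a vertex $v\in Y_i$ \emph{supported} if its period $j$ satisfies $(v,j)\notin Z_i$. Apply Lemma~\ref{lem:idle}(b) with $g=8K$ to $G[X_0\cup Y_i]$, which is a copy of $B_1$. The number of its edges that are not supported is at most
\[
2Ns+\frac{Ns\cdot2Kt}{8K}+7\cdot2^{8K}s\cdot5\gamma NKt=2Ns+\frac{Nst}{4}+\frac{Nst}{8}.
\]
Since $|E(B_1)|\ge(1-\gamma)Nst$ and $t$ is large, at least $Nst/2$ edges between $X_0$ and $Y_i$ are supported.

Partition $[0,\Lambda)$ into intervals of length $2^{-12}$. A \emph{slot} is a vertex $u\in X_0$ together with one of these intervals. It contains the edges at $u$ whose times lie in the interval. There are $2^{12}N\Lambda\le2^{13}NKt$ slots.

Let $f=(u,v)$ be a supported edge with $v\in Y_i$. In the period before that of $f$, the vertex $v$ has edges to at least $s+1$ vertices $u'\in X_i$. Each of these edges satisfies
\[
2^{-12}w(f)<w(u',v)<w(f).
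\]
Let $f'=(u,v')$ be any edge in the same slot as $f$ with $w(f')\le w(f)$. Since $2^{-x}\ge1-x$ for $x\ge0$, we have $w(f')\ge(1-2^{-12})w(f)$. Therefore $w(u',v)+w(f')>w(f)$. Applying~\eqref{eq:close} to the walk $(u',v,u,v')$, we find that
\begin{equation}\label{eq:share}
\text{$v'$ is adjacent to all of these vertices $u'\in X_i$.}
\end{equation}

For each slot $\sigma$, let $I_\sigma$ be the set of all $i\in[m]$ such that $\sigma$ contains a supported edge to $Y_i$. This set is independent in $H$. Indeed, take supported edges of $\sigma$ to $Y_i$ and to $Y_j$, where $i\ne j$ and the first is at least as heavy as the second. By~\eqref{eq:share}, there is an edge between $X_i$ and $Y_j$, so $ij\notin E(H)$.

Moreover, a slot contains at most $s$ supported edges to any one $Y_i$. Otherwise, taking $f$ to be the heaviest of them,~\eqref{eq:share} would give a $K_{s+1,s+1}$ in $G[X_i\cup Y_i]$. Hence each $i$ belongs to $I_\sigma$ for at least $Nt/2$ slots $\sigma$. Giving weight $2/(Nt)$ to each $I_\sigma$ yields a fractional coloring of total weight at most $2^{14}K$.
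\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Property~\ref{prop:color} and Lemmas~\ref{lem:yes} and~\ref{lem:no}. Note that $\gamma$ depends only on $K$, and not on $\varepsilon$.

Apply this statement with $\varepsilon/2$ in place of $\varepsilon$. The values of $r(G)+1$ in the two cases then differ by a factor of more than $2^{\gamma n^{1-\varepsilon/2}}$. This excludes an approximation factor of $2^{n^{1-\varepsilon}}$ for bipartite graphs and, by Lemma~\ref{lem:orient}, for digraphs.

Finally, a labeling over an alphabet $\Sigma$ can be made binary at the cost of a factor $O(\log|\Sigma|)$ in length~\cite{BM02}. An optimal labeling has length $2^{O(n)}$ and hence uses $2^{O(n)}$ characters. So fixing the alphabet increases the readability by a factor of at most $O(n)$, which the gap absorbs.
\end{proof}

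\section{Conclusion}

We have shown that one local rule describes the readability of every bipartite graph. Computing the parameter is nevertheless NP-complete, and unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm improves the trivial approximation factor $2^{O(n)}$ to $2^{n^{1-\varepsilon}}$.

Several questions remain. Theorem~\ref{thm:three} does not cover digraphs of readability~$3$, and we do not know the complexity of readability on trees. The proof of Theorem~\ref{thm:np} introduces new characters, so it leaves open membership in NP over a fixed alphabet. Theorem~\ref{thm:main} excludes approximating $\log r(G)$ within some constant factor; is the same true for every constant factor? Lastly, the instances of Theorem~\ref{thm:main} have very large readability. For genome assembly, it would be useful to know how well readability can be approximated when it is polylogarithmic in the number of vertices.

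\appendix
\section{Appendix: deferred proofs}

\subsection{Readability is in NP}

In this subsection, we prove that some optimal labeling has a small attractor. Moving an occurrence until it meets a boundary is the argument of~\cite{PR98}; it is also used for macro schemes in~\cite{KP18}.

\begin{proof}[Proof of Lemma~\ref{lem:attractor}]
Take an optimal labeling, which we may assume has positive length. For each edge $(u,v)$, its shortest overlap matches a suffix of $\ell(u)$ with a prefix of $\ell(v)$, position by position. Call these suffixes and prefixes \emph{segments}. Call two positions \emph{equivalent} if a chain of such matches joins them.

Replace the character at each position by the equivalence class of the position. The chosen overlaps survive. Positions with different characters still have different characters, so no overlap is created and distinct labels remain distinct. Thus the new labeling is also optimal.

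Mark the first and last position of each label and of each segment. There are at most $2(|V|+|E|)$ marked positions. Call a character \emph{marked} if it occurs at a marked position. We make two observations.

(i) \emph{If a substring of a label contains a marked character, then it has an occurrence that contains a marked position.} An occurrence without marked positions lies inside every segment that it meets. So a match that moves one of its positions moves the whole occurrence. Follow a chain of matches from the marked character to a marked position. The occurrence moves along the chain until it first contains a marked position.

(ii) \emph{All occurrences of an unmarked character have the same preceding character and the same following character.} Such an occurrence is interior to its label and to every segment that contains it. So its two neighbors move with it along every match.

By (ii), an unmarked character determines, as a string, the maximal run of unmarked characters in which it occurs. Introduce one new character $c_\beta$ for each distinct run $\beta$, and replace every character of $\beta$ by $c_\beta$. This is a character-to-character map, so equal substrings stay equal. Conversely, a substring that begins and ends with marked characters can be recovered from its image. Every overlap, proper or not, begins with the first character of a label and ends with the last character of a label, and these are marked. So the set of overlaps does not change, and distinct labels remain distinct.

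In the final labeling, a substring that contains a marked character still satisfies (i). Any other substring of a label consists of at most $|\beta|$ copies of some $c_\beta$. Apply (i) to $\beta$ followed by the marked character after it. In the occurrence that we obtain, only the last position can be marked. So the substring has an occurrence ending just before a marked position. Finally, a substring of the concatenation that meets two labels contains a marked position. Hence the marked positions and their left neighbors form an attractor.
\end{proof}

\subsection{Readability is hard to approximate within $2^{n^{1-\varepsilon}}$}

In this subsection, we prove the bound for unions and construct the graph $B$.

\begin{proof}[Proof of Lemma~\ref{lem:union}]
We may assume that $G_2$ has an edge. Let $\ell_1$ and $\ell_2$ be optimal labelings of $G_1$ and $G_2$, of lengths $r_1$ and $r_2$. Rename characters so that different components of $G_2$ use disjoint alphabets in $\ell_2$. A vertex that is isolated in $G_2$ keeps its label from $\ell_1$.

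Consider any other component of $G_2$, with vertices $v_1,\dots,v_a\in V_p$ and $u_1,\dots,u_b\in V_s$. For each character $c$ that $\ell_2$ uses on it, define
\[
\sigma(c)=\ell_1(v_1)\,\#\cdots\#\,\ell_1(v_a)\,\#\,\ell_1(u_1)\,\#\cdots\#\,\ell_1(u_b).
\]
Here every $\#$, in every $\sigma(c)$, stands for a different new character, called a \emph{separator}. The separator after $\ell_1(v_a)$ is the \emph{middle} one. To label a vertex $x$ of the component, replace each character $c$ of $\ell_2(x)$ by the piece $\sigma(c)$. If $x\in V_p$, delete everything before the entry $\ell_1(x)$ of the first piece. If $x\in V_s$, delete everything after the entry $\ell_1(x)$ of the last piece.

The new label of $u\in V_s$ ends with $\ell_1(u)$, and that of $v\in V_p$ begins with $\ell_1(v)$. So the overlaps of length at most $r_1$ are exactly those of $\ell_1$. Each overlap of $\ell_2$ also gives a new overlap: substitute the pieces into the common string and trim both ends.

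Conversely, suppose that the new label of $u$ overlaps that of $v$ by more than $r_1$. The overlap contains the separator after $\ell_1(v)$. A separator determines its piece and its position in that piece. Hence $u$ and $v$ lie in the same component. All pieces of that component have equal length, so the pieces of the two labels are aligned. The overlap begins no later than the middle separator of its first piece and ends no earlier than that of its last piece. It therefore contains the middle separator of every piece that it meets. So aligned pieces come from equal characters, and $\ell_2(u)$ overlaps $\ell_2(v)$.

We have obtained an overlap labeling of $G_1\cup G_2$ of length at most $r_2(q(r_1+1)-1)$. Thus $r(G_1\cup G_2)+1\le q(r_1+1)(r_2+1)$.
\end{proof}

The graph $B$ is a union of many copies of one small graph. We place the copies by the deletion method, as in~\cite{BES73}.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
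Let $h=\lceil2/\delta\rceil$ and $s=h^3$. Choose a prime $d$ so large that, with $q=sd^2$,
\[
d\ge(1-\gamma/2)\,(d+\lceil\log(2q)\rceil).
\]
The incidence graph of the points and the nonvertical lines of the plane $\mathbb{F}_d^2$ is $d$-regular and $C_4$-free. Let $J$ be its blow-up in which each vertex is replaced by $s$ vertices. Then $J$ has $q$ vertices in each part, is $sd$-regular, and satisfies $\rho(J)\le d$ by Property~\ref{prop:known}. It is also $K_{s+1,s+1}$-free, since any $s+1$ vertices include copies of two different original vertices.

A \emph{round} is a placement of $N/q$ vertex-disjoint copies of $J$ on the two parts of size $N$, given by one permutation of each part. We call the copies \emph{tiles}. Let $R=\lceil N^{1-\delta}\rceil$, and choose $KR$ rounds independently and uniformly at random. There are $M=KRN/q=\Theta(N^{2-\delta})$ tiles, each identified by its round and its index in that round. For constant $j$, any $j$ distinct prescribed vertex--tile incidences hold simultaneously with probability $O(N^{-j})$.

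We call the following configurations \emph{bad}. In each of them, the vertices are distinct and so are the tiles.
\begin{enumerate}
\item[(i)] Two tiles and two vertices that lie in both. The expected number is
\[
O(M^2N^2N^{-4})=O(MN^{-\delta}).
\]
\item[(ii)] A tile containing vertices $x_1,\dots,x_h$, a further vertex $z$, and $h$ further tiles, of which the $j$th contains $z$ and $x_j$. The expected number is
\[
O(M^{h+1}N^{h+1}N^{-3h})=O(MN^{1-\delta h})=O(M/N).
\]
\item[(iii)] A set of $2s+2$ vertices and $h(s+1)$ tiles, each of which contains two specified vertices of the set. The expected number is
\[
O\bigl(N^{2s+2}(M/N^2)^{h(s+1)}\bigr)=O(1).
\]
\end{enumerate}
The expected total is $o(M)$. It is a sum of polynomially many probabilities, each of which concerns the images of a constant number of vertices under the permutations. Each can be computed in polynomial time after any values of the permutations have been fixed. The method of conditional expectations therefore finds, deterministically and in polynomial time, rounds with $o(M)$ bad configurations.

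Delete one tile from each bad configuration. Divide the rounds into $K$ groups of $R$, let $B_k$ be the union of the remaining tiles in group $k$, and let $B=B_1\cup\dots\cup B_K$. Set $t=R(d+\lceil\log(2q)\rceil)$. Each round is now a disjoint union of copies of $J$ and isolated vertices, so Lemma~\ref{lem:union} gives $\rho(B_k)\le t$. Any two remaining tiles share at most one vertex, so they are edge-disjoint. Hence, for large $N$,
\[
|E(B_k)|\ge(1-o(1))\,RNsd\ge(1-\gamma)Nst.
\]

It remains to show that $B$ is $K_{s+1,s+1}$-free. Suppose that it contains such a biclique $Q$. No remaining tile contains all vertices of $Q$. Otherwise all edges of $Q$ would belong to that tile, whereas $J$ is $K_{s+1,s+1}$-free.

Suppose that some remaining tile contains at least $h$ vertices on one side of $Q$. We may assume that it misses a vertex $z$ on the other side. Indeed, if it contains that whole side, which has $s+1\ge h$ vertices, then it misses a vertex on the first side, and we exchange the sides. The $h$ edges from $z$ to the chosen vertices lie in other tiles. These tiles are distinct, because two tiles share at most one vertex. This is a bad configuration of type (ii), a contradiction.

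So every remaining tile contains fewer than $h^2$ edges of $Q$. Then more than $(s+1)^2/h^2\ge h(s+1)$ tiles contain an edge of $Q$. They give a bad configuration of type (iii), again a contradiction.
\end{proof}

\end{document}
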